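\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\1}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\kp}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}

\begin{document}

\title[Fractional operators on weighted Morrey spaces]
{Fractional operators on weighted Morrey spaces: a proof by absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for the theorems of Nakamura, Sawano and Tanaka on the fractional maximal operator and the fractional integral operator in weighted Morrey spaces. For the maximal operator, sufficiency follows from one integration over level sets and an absorption. No sparse family is constructed, and the $A_\infty$ hypothesis of the original theorem turns out to affect only the constant. The roles of the hypotheses are examined on two weights of power type.
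\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The aim of this paper is to simplify the proofs of the one weight inequalities on Morrey spaces obtained by Nakamura, Sawano and Tanaka \cite{NST}. The simpler argument also removes one of their hypotheses.

Cubes in $\R^n$ are half-open and have sides parallel to the axes. A cube $Q$ has side length $\ell(Q)$ and center $c(Q)$, its concentric dilates are written $\kp Q$, and $\av{f}_Q=|Q|^{-1}\int_Qf\,dx$. For $1<p<p_0<\infty$ and $\lm/n=1-p/p_0$, the Morrey space $L^{p,\lm}$ has the norm
\[
\|f\|_{p,\lm}
=\sup_Q\Big(\frac1{\ell(Q)^{\lm}}\int_Q|f|^p\,dx\Big)^{1/p}
=\sup_Q|Q|^{1/p_0}\av{|f|^p}_Q^{1/p}.
\]
Two operators will be studied.
\begin{itemize}
\item For $0<\al<n$, the fractional integral operator
\[
I_\al f(x)=\int_{\R^n}f(y)|x-y|^{\al-n}\,dy.
\]
\item For $0\le\al<n$, the fractional maximal operator
\[
M_\al f=\sup_Q|Q|^{\al/n}\av{|f|}_Q\1_Q,\qquad M=M_0.
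\]
\end{itemize}
Throughout, $1<p<p_0<\infty$ and $1<q<q_0<\infty$ satisfy
\begin{equation}\label{exp}
\frac1{q_0}=\frac1{p_0}-\frac\al n,
\qquad
\frac{q}{q_0}=\frac{p}{p_0}=1-\frac\lm n.
\end{equation}
These are the exponents for which Adams \cite{Ad} proved that $I_\al$ maps $L^{p,\lm}$ to $L^{q,\lm}$. They give $q\ge p$ and $q\al/n=(q-p)/p_0$.

A weight is a locally integrable function $w\ge0$ that does not vanish almost everywhere. It belongs to $A_s$, $s>1$, if
$[w]_{A_s}=\sup_Q\av{w}_Q\av{w^{1-s'}}_Q^{s-1}$
is finite, where $s'=s/(s-1)$. For $s=1$ the second factor is replaced by $\|w^{-1}\|_{L^\infty(Q)}$. On Lebesgue spaces, Muckenhoupt and Wheeden \cite{MW} characterized the weights for $M_\al$ and $I_\al$ by a condition of this kind. Its Morrey analogue involves the Hausdorff content $H^\lm(E)$, the infimum of $\sum_j\ell(Q_j)^\lm$ over countable covers of $E$ by cubes.

\begin{defin}
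The class $\cB_\lm$ consists of the weights $b\in A_1$ with
$\int_0^\infty H^\lm(\{b>t\})\,dt\le1$.
For measurable $h$, put
\[
\|h\|_{H^{p',\lm}}=\inf_{b\in\cB_\lm}\Big(\int_{\R^n}|h|^{p'}b^{1-p'}\,dx\Big)^{1/p'}.
\]
\end{defin}

Covering $E$ by cubes shows that $\int_E|g|^p\,dx\le\|g\|_{p,\lm}^pH^\lm(E)$. Taking $E=\{b>t\}$ and integrating in $t$, we get
\begin{equation}\label{b}
\int_{\R^n}|g|^pb\,dx\le\|g\|_{p,\lm}^p\qquad(b\in\cB_\lm).
\end{equation}
Hence, by H\"older's inequality,
\begin{equation}\label{holder}
\int_{\R^n}|gh|\,dx\le\|g\|_{p,\lm}\|h\|_{H^{p',\lm}}.
\end{equation}
The converse, stated by Adams and Xiao \cite{AX} and proved in \cite[Lemma 2.4]{Ta}, says that for every measurable $h$
\begin{equation}\label{dual}
\|h\|_{H^{p',\lm}}\le C\sup_{\|g\|_{p,\lm}\le1}\int_{\R^n}|gh|\,dx.
\end{equation}
We quote \eqref{dual} from \cite{Ta}, as \cite{NST} does. It serves only to express the necessary condition in terms of $H^{p',\lm}$, and no sufficiency proof uses it.

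We prove the following two theorems, which correspond to Theorems 1.4 and 1.5 of \cite{NST}.

\begin{thm}\label{thmM}
Let $0\le\al<n$, assume \eqref{exp}, and let $w$ be a weight. Consider these statements.
\begin{itemize}
\item[(a)] $\|wM_\al f\|_{q,\lm}\le C_1\|fw\|_{p,\lm}$ whenever $fw\in L^{p,\lm}$.
\item[(b)] For every cube $Q$,
\[
|Q|^{\al/n-1}\|w\1_Q\|_{q,\lm}\|w^{-1}\1_Q\|_{H^{p',\lm}}\le C_2.
\]
\item[(c)] For every cube $Q_0$ there is $b_{Q_0}\in\cB_\lm$ such that $\sg_{Q_0}=(wb_{Q_0}^{1/p})^{-p'}$ satisfies
\[
\av{w^q}_Q^{1/q}\av{\sg_{Q_0}}_Q^{1/p'}\le C_3\ell(Q_0)^{\lm/p}
\quad\text{for all cubes }Q\subset Q_0.
\]
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(I)] {\rm(a)} implies {\rm(b)} with $C_2\le CC_1$.
\item[(II)] {\rm(b)} and {\rm(c)} imply {\rm(a)} with
\begin{equation}\label{free}
C_1\le C\big(C_2^{(q-p)/q}C_3^{pp'/q}+C_2\big).
\end{equation}
If in addition, for every $Q_0$,
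\begin{equation}\label{As}
[\sg_{Q_0}]_{A_s}\le C_3\quad\text{for some }s\ge1,
\end{equation}
then
\begin{equation}\label{mixed}
C_1\le C\big(C_2^{(q-p)/q}C_3^{(p+1)/q}+C_2\big).
\end{equation}
\end{itemize}
\end{thm}

In \cite{NST} an $A_s$ bound is part of (c), and the conclusion is \eqref{mixed}. That bound is printed there as $[wb_{Q_0}^{1/p}]_{A_s}\le C_3$, but the proof applies it to $\sg_{Q_0}$, as in \eqref{As}. Theorem \ref{thmM} gives the boundedness under either reading, since it needs neither. For the constant the correction is unavoidable: with the printed condition, \eqref{mixed} is false (Proposition \ref{ex1}).

\begin{thm}\label{thmI}
Let $0<\al<n$, assume \eqref{exp}, and let $w$ be a weight. Consider these statements.
\begin{itemize}
\item[(a)] $\|wI_\al f\|_{q,\lm}\le C_1\|fw\|_{p,\lm}$ whenever $fw\in L^{p,\lm}$.
\item[(b)] $\|wM_\al f\|_{q,\lm}\le C_2\|fw\|_{p,\lm}$ whenever $fw\in L^{p,\lm}$.
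\item[(c)] There is $\kp>1$ with $2\|w\1_Q\|_{q,\lm}\le\|w\1_{\kp Q}\|_{q,\lm}$ for all cubes $Q$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(I)] {\rm(a)} implies {\rm(b)} and {\rm(c)}, with $C_2\le CC_1$.
\item[(II)] {\rm(b)} and {\rm(c)} imply {\rm(a)} with $C_1\le CC_2^{q+1}$.
\end{itemize}
\end{thm}

Earlier proofs of results of this type first establish a two weight Lebesgue inequality on each cube. Tanaka \cite{Ta} does so for $M$ with principal cubes, under a testing or a bump condition. In \cite{NST} the operator is dominated by a sparse sum, which is estimated using \eqref{As} and the centered weighted maximal theorem. The later papers \cite{DR1,DR2,Le2} reduce to local or dyadic Muckenhoupt classes. They treat other Morrey spaces or other hypotheses and do not contain Theorem \ref{thmM}.

Our observation is that no such Lebesgue inequality is needed. Take $\al=0$, let $M$ be dyadic and localized to $Q_0$, and let $G$ be the dyadic maximal function of $f/\sg_{Q_0}$ with respect to $\sg_{Q_0}\,dx$. Integrating (c) over the level sets of $Mf$ gives
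\[
\frac1{\ell(Q_0)^\lm}\int_{Q_0}(Mf)^pw^p\,dx\le pC_3^p\int_{Q_0}Mf\cdot G^{p-1}\,dx.
\]
H\"older's inequality returns $Mf$ with the wrong weight, $w^pb_{Q_0}$. By \eqref{b}, however, this term is controlled by the very Morrey norm we are estimating. That norm occurs to the first power on the right and to the $p$th power on the left, so it can be absorbed.

Several ingredients are borrowed. The separation of large and small cubes follows \cite{Ta,NST}. The use of $G$ follows Lerner \cite{Le1}, and the integration over level sets is modeled on the proof of Doob's inequality. The splitting of the $q$th power in \eqref{cube} goes back to Hedberg \cite{He} and also occurs in \cite{NST}. The bound \eqref{mixed} is of the mixed type studied by Hyt\"onen and P\'erez \cite{HP}. For Theorem \ref{thmI} we give a direct proof of a dyadic form of the comparison of $I_\al$ with $M_\al$ in \cite{MW}. It combines a packing estimate as in \cite{SW}, a telescoping sum as in \cite{COV}, and the usual proof of the Carleson embedding.

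The letter $C$ denotes positive constants depending only on $n$ and the exponents, and never on $s$. In Theorem \ref{thmI} (II) it may also depend on $\kp$, as it does in \cite{NST}. We may always take $f\ge0$, and we abbreviate
\[
a_Q=|Q|^{\al/n}\av{f}_Q,\qquad
w_Q=\av{w^q}_Q^{1/q},\qquad
\phi(Q)=\|w\1_Q\|_{q,\lm}.
\]
Note that $\phi$ increases with $Q$ and that $\phi(Q)\ge|Q|^{1/q_0}w_Q$.

\section{Proof of Theorem \ref{thmM}}\label{sec2}

We use two standard facts. First, there are $3^n$ dyadic grids $\cD_j$ such that every cube $Q$ lies in some $R\in\bigcup_j\cD_j$ with $\ell(R)\le6\ell(Q)$; see \cite[Theorem 3.1]{LN}. Second, if $\cF$ is a family of cubes from one grid, $\sg\ge0$ has $0<\sg(Q)=\int_Q\sg\,dx<\infty$ for $Q\in\cF$, and $1<r<\infty$, then Doob's inequality holds:
\begin{equation}\label{doob}
\Big\|\sup_{Q\in\cF}\frac{\1_Q}{\sg(Q)}\int_Q|h|\sg\,dx\Big\|_{L^r(\sg)}\le r'\|h\|_{L^r(\sg)}.
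\end{equation}
Also, any cube is covered by $2^n$ cubes of comparable size from a given grid. So Morrey norms may be computed, up to a constant, on the cubes of that grid.

Write $M_\al^\cF f=\sup_{Q\in\cF}a_Q\1_Q$ and $M^\cF=M_0^\cF$. The next lemma is the heart of the proof. Its case $\dl=B=1$, in which \eqref{B} is trivially true, is all that boundedness requires. Other values of $\dl$ serve only to obtain \eqref{mixed}.

\begin{lem}\label{key}
Assume {\rm(b)} and {\rm(c)}. Let $0<\dl\le1$ and $B$ be such that
\begin{equation}\label{B}
\av{\sg_{Q_0}}_Q^{1-\dl}\le B\av{\sg_{Q_0}^{1-\dl}}_Q
\quad\text{for all cubes }Q\subset Q_0\text{ and all }Q_0.
\end{equation}
If $\|fw\|_{p,\lm}\le1$ and $\cF$ is a finite subset of a grid $\cD$, then
\[
\|wM_\al^\cF f\|_{q,\lm}^q
\le CC_2^{q-p}\Big(C_2^p+\dl^{-1}BC_3^p\,\|wM^\cF f\|_{p,\lm}^\dl\Big).
\]
\end{lem}

\begin{proof}
Condition (b), applied to large cubes, forces $w>0$ a.e. By (b) and \eqref{holder}, every cube satisfies
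\begin{equation}\label{one}
|Q|^{1/p_0}\av{f}_Qw_Q\le a_Q\phi(Q)\le C_2.
\end{equation}
Fix $Q_0\in\cD$. If $Q\supset Q_0$, then $a_Q\phi(Q_0)\le C_2$. So these cubes contribute at most $C_2^q$ to $\ell(Q_0)^{-\lm}\int_{Q_0}(wM^\cF_\al f)^q\,dx$, and it remains to treat $\cF_0=\{Q\in\cF:Q\subset Q_0\}$.

Let $\cM_t$ be the set of maximal cubes $Q\in\cF_0$ with $\av{f}_Q>t$. They partition $\{M^{\cF_0}f>t\}$. Any $R\in\cF_0$ with $\av{f}_R>t$ lies in one of them, so
\begin{equation}\label{layer}
a_R^q\1_R
=q\int_0^{\av{f}_R}t^{q-1}|R|^{q\al/n}\1_R\,dt
\le q\int_0^\infty t^{q-1}\sum_{Q\in\cM_t}|Q|^{q\al/n}\1_Q\,dt.
\end{equation}

Put $\sg=\sg_{Q_0}$, which is positive a.e.\ and, by (c), integrable on $Q_0$. Set
\[
G=\sup_{Q\in\cF_0}\frac{\av{f}_Q}{\av{\sg}_Q}\1_Q,
\qquad
K=C_2^{q-p}C_3^p\ell(Q_0)^\lm.
\]
For $Q\in\cM_t$ we use in turn $q\al/n=(q-p)/p_0$, then \eqref{one} and (c), then \eqref{B}:
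\begin{equation}\label{cube}
\begin{aligned}
t^{q-\dl}|Q|^{q\al/n}w_Q^q
&\le\big(|Q|^{1/p_0}\av{f}_Qw_Q\big)^{q-p}\av{f}_Q^{p-\dl}w_Q^p\\
&\le K\av{f}_Q^{p-\dl}\av{\sg}_Q^{1-p}
\le KB\av{G^{p-\dl}\sg^{1-\dl}}_Q.
\end{aligned}
\end{equation}
Take the supremum over $R$ in \eqref{layer}, integrate against $w^q$, and insert \eqref{cube}. This gives
\begin{align*}
\int_{Q_0}(wM_\al^{\cF_0}f)^q\,dx
&\le qKB\int_0^\infty t^{\dl-1}\int_{\{M^{\cF_0}f>t\}}G^{p-\dl}\sg^{1-\dl}\,dx\,dt\\
&=\frac{qKB}{\dl}\int_{Q_0}(M^{\cF_0}f)^\dl G^{p-\dl}\sg^{1-\dl}\,dx\\
&\le\frac{qKB}{\dl}\,\|M^\cF f\|_{L^p(\sg^{1-p})}^\dl\,\|G\|_{L^p(\sg)}^{p-\dl}
\end{align*}
by H\"older's inequality. Since $\sg^{1-p}=w^pb_{Q_0}$, \eqref{b} and \eqref{doob} yield
\[
\|M^\cF f\|_{L^p(\sg^{1-p})}\le\|wM^\cF f\|_{p,\lm},
\qquad
\|G\|_{L^p(\sg)}\le p'\|f\|_{L^p(\sg^{1-p})}\le p'.
\]
Divide by $\ell(Q_0)^\lm$ and take the supremum over $Q_0$.
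\end{proof}

\subsection{Proof of Theorem \ref{thmM} (I)}\label{ssecMI}
Assume (a). If $w$ vanished on a set $E$ of positive measure, then $f=\1_E$ would violate (a). So $w>0$ a.e. For $\|g\|_{p,\lm}\le1$, apply (a) to $f=|g|/w$. Since $a_Q\1_Q\le M_\al f$, we get
\[
|Q|^{\al/n-1}\phi(Q)\int_Q|g|w^{-1}\,dx\le C_1,
\]
and \eqref{dual} gives (b).

\subsection{Proof of Theorem \ref{thmM} (II)}
Conditions (b) and (c) remain true, with the same $C_2$, $C_3$ and $b_{Q_0}$, when $(\al,q,q_0)$ is replaced by $(0,p,p_0)$. Indeed, only cubes no larger than $Q$ matter in the Morrey norm of $w\1_Q$, so H\"older's inequality gives
\[
\|w\1_Q\|_{p,\lm}\le|Q|^{\al/n}\|w\1_Q\|_{q,\lm},
\qquad
\av{w^p}_Q^{1/p}\le\av{w^q}_Q^{1/q}.
\]
Let $f$, $\cF$, $\dl$ and $B$ be as in Lemma \ref{key}, and put
\[
D=\|wM^\cF f\|_{p,\lm},\qquad E=C_2^p+\dl^{-1}BC_3^pD^\dl.
\]
By \eqref{one} for the triple $(0,p,p_0)$, we have $D\le C_2\,\#\cF<\infty$. Lemma \ref{key}, applied to both triples, says that
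\[
D^p\le CE,\qquad \|wM_\al^\cF f\|_{q,\lm}^q\le CC_2^{q-p}E.
\]
The first inequality gives $E\le C_2^p+C\dl^{-1}BC_3^pE^{\dl/p}$, and therefore
\[
E\le2C_2^p+C\big(\dl^{-1}BC_3^p\big)^{p/(p-\dl)}.
\]
This bound does not depend on $\cF$. Let $\cF$ increase to $\cD_j$ and use $M_\al f\le6^n\max_jM_\al^{\cD_j}f$. We obtain (a) with
\[
C_1^q\le CC_2^{q-p}\Big(C_2^p+\big(\dl^{-1}BC_3^p\big)^{p/(p-\dl)}\Big).
\]
The choice $\dl=B=1$ proves \eqref{free}.

Under \eqref{As} we have $C_3\ge1$, and Lemma \ref{lemAs} below allows $\dl=1/C_3$ and $B=C$. Since $C_3^{1/C_3}\le e$, we get $(C_3^{p+1})^{p/(p-\dl)}\le CC_3^{p+1}$. This proves \eqref{mixed}. \qed

\section{Proof of Theorem \ref{thmI}}\label{sec3}

Statement (b) forces $w>0$ a.e., as in Section \ref{ssecMI}. Testing it on $f=w^{-1}\1_Q$ gives $\av{w^{-1}}_Q\phi(Q)\le C_2|Q|^{1/q_0}$. Since $\av{w^{-1}}_Q\av{w}_Q\ge1$, it follows from (b) that
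\begin{equation}\label{RH}
0<\phi(Q)<\infty,\qquad w_Q\le C_2\av{w}_Q,\qquad C_2\ge1.
\end{equation}

\begin{lem}\label{lemMW}
Assume \eqref{RH}, and let $f\ge0$ be locally integrable. Let $\cF$ be a finite family of cubes from one grid, all contained in $Q_0$. Then $F=\sum_{Q\in\cF}a_Q\1_Q$ satisfies
\[
\|wF\|_{L^q(Q_0)}\le CC_2^q\|wM_\al f\|_{L^q(Q_0)}.
\]
\end{lem}

\begin{proof}
Discard the cubes with $a_Q=0$. All cubes below belong to $\cF$. Put
\[
T_Q=\sum_{R\supset Q}a_R,\qquad m_Q=\max_{R\supset Q}a_R,\qquad\tau_Q=\frac{a_Q|Q|}{m_Q}.
\]
Summing generation by generation, we have for each $R$
\[
\sum_{Q\subset R}\tau_Q\le\frac1{a_R}\sum_{Q\subset R}|Q|^{\al/n}\int_Qf\,dx\le\frac{|R|}{1-2^{-\al}}.
\]
For $h\ge0$, apply this to the maximal cubes with $\av{h}_R>t$. It gives $\sum_{\av{h}_Q>t}\tau_Q\le C|\{M^\cF h>t\}|$. Integration against $qt^{q-1}\,dt$ and \eqref{doob} then yield
\[
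\sum_Q\tau_Q\av{h}_Q^q\le C\int h^q\,dx.
\]

Choose $h=(F^{q-1}M_\al f)^{1/q}w$. On $Q$ we have $F\ge T_Q$ and $M_\al f\ge m_Q$, so \eqref{RH} gives $m_QT_Q^{q-1}w_Q^q\le C_2^q\av{h}_Q^q$. Telescoping along the cubes containing a point gives $F^q\le q\sum_Qa_QT_Q^{q-1}\1_Q$. Hence
\[
\int F^qw^q\,dx
\le q\sum_Q\tau_Qm_QT_Q^{q-1}w_Q^q
\le CC_2^q\int_{Q_0}F^{q-1}(M_\al f)w^q\,dx.
\]
The left side is finite, so H\"older's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmI} (I)}
Statement (b) follows from $M_\al f\le CI_\al f$ for $f\ge0$. For (c), fix $Q$ and take $f(y)=w(y)^{-1}|y-c(Q)|^{-n/p_0}$. Then $\|fw\|_{p,\lm}\le C$, because $p<p_0$. For $x\in Q$ and every $y$,
\[
\sum_{k\ge0}|2^kQ|^{-1-1/q_0}\1_{2^kQ}(y)\le C|x-y|^{\al-n}|y-c(Q)|^{-n/p_0},
\]
since the sum is comparable to its first nonzero term. Multiply by $w(y)^{-1}$, integrate in $y$, and use $|R|^{-1/q_0}\av{w^{-1}}_R\ge1/\phi(R)$. We find that $\sum_k1/\phi(2^kQ)\le CI_\al f$ on $Q$. By (a), for every $N$,
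\[
\frac{N\phi(Q)}{\phi(2^NQ)}\le\sum_{k\ge0}\frac{\phi(Q)}{\phi(2^kQ)}\le CC_1.
\]
Thus (c) holds with $\kp=2^N$ as soon as $N\ge2CC_1$.

\subsection{Proof of Theorem \ref{thmI} (II)}
Let $\|fw\|_{p,\lm}\le1$. By (b), $a_Q\phi(Q)\le C_2$ for every cube. Two distinct points $x,y$ lie in a common cube of $\bigcup_j\cD_j$ of side at most $12|x-y|$, so
\[
I_\al f\le C\sum_j\sum_{Q\in\cD_j}a_Q\1_Q.
\]
Fix $j$ and $Q_0\in\cD_j$. By Lemma \ref{lemMW}, monotone convergence and (b),
\[
\ell(Q_0)^{-\lm/q}\Big\|w\sum_{Q\in\cD_j,\ Q\subset Q_0}a_Q\1_Q\Big\|_{L^q(Q_0)}\le CC_2^{q+1}.
\]
The $k$th ancestor of $Q_0$ lies in $2^{k+1}Q_0$. So the remaining cubes contribute at most
\[
\phi(Q_0)\sum_{k\ge1}2^na_{2^{k+1}Q_0}
\le2^nC_2\sum_{k\ge1}\frac{\phi(Q_0)}{\phi(2^{k+1}Q_0)}\le CC_2,
\]
where the last series converges geometrically by (c). As $C_2\ge1$, this proves (a). \qed

\section{Power type weights and the hypotheses of Theorem \ref{thmM}}\label{sec4}

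The proofs above do not depend on this section. Here $\al=0$, so $q=p$, and (a), (b), (c) refer to Theorem \ref{thmM}. The first example is an adaptation of the usual power weight test for the $A_p$ bound. It shows that the exponent $p'$ of $C_3$ in \eqref{free} is sharp. Since $p'>(p+1)/p$, it also shows that \eqref{As} cannot be replaced by the condition printed in \cite{NST}.

\begin{prop}\label{ex1}
Let $n=2$, $\lm=1$, $0<\eps<1$ and $w(x)=|x_1|^{(1-\eps)/p'}$. Then {\rm(b)} and {\rm(c)} hold with $C_2=C_3=C\eps^{-1/p'}$ and $[wb_{Q_0}^{1/p}]_{A_2}\le C$, whereas $C_1\ge1/\eps$.
\end{prop}

\begin{proof}
For a cube $Q_0$ of side $\ell$, take
\[
b_{Q_0}(x)=(6\ell)^{-1}\big(1+|x-c(Q_0)|/\ell\big)^{-3/2}.
\]
This function belongs to $\cB_1$ and is comparable to $1/\ell$ on $Q_0$. Since $[w^{-p'}]_{A_1}\le C/\eps$, we have $(\sup_Qw)\av{w^{-p'}}_Q^{1/p'}\le C\eps^{-1/p'}$. This gives (c), and also (b) when $b_Q$ is used in the definition of the $H^{p',\lm}$ norm. Both $b_{Q_0}^{1/p}$ and $w^{-1}$ have $A_1$ constant at most $C$, so their quotient has $A_2$ constant at most $C$.

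For $f(x)=x_1^{\eps-1}\1_{(0,1)^2}(x)$ we have $(fw)^p=f$, so $\|fw\|_{p,1}^p\le1/\eps$. Averaging over squares that touch the line $x_1=0$ gives $Mf\ge f/\eps$.
\end{proof}

One might hope to simplify further by discarding (c) altogether. Whether (b) alone suffices is recorded as an open question in \cite{Le2}; see also \cite{DR1,Ni}. It does not, by the following example, for which we know no reference.

\begin{prop}\label{ex2}
Let $n=1$, $\gm=1-1/p_0$ and $1/p'<\rho<\gm$. Put $x_j=4j^{1/\gm}$ for $j\ge1$, and
\[
d(x)=\min\big(1,\inf_j|x-x_j|\big),\qquad w=d^\rho.
\]
Then {\rm(b)} holds and {\rm(a)} fails.
\end{prop}

\begin{proof}
The intervals $(x_j-1,x_j+1)$ are disjoint, and an interval $I$ with $|I|\ge1/2$ meets at most $C|I|^\gm$ of them. Let $\|fw\|_{p,\lm}\le1$. H\"older's inequality gives $\int_Ifw\,dx\le|I|^\gm$ for every interval $I$. Summing over dyadic annuli, we get
\begin{equation}\label{near}
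\int_{|x-x_j|<r}f\,dx\le Cr^{\gm-\rho}\qquad(0<r\le1).
\end{equation}
We claim that $(\sup_Iw)\int_If\,dx\le C|I|^\gm$. For $|I|\ge1/2$, split $I$ into the parts where $w=1$ and $w<1$, and use \eqref{near} with $r=1$. For $|I|<1/2$ there are two cases. If $\inf_Id\ge|I|$, then $\sup_Iw\le2\inf_Iw$. Otherwise $I$ lies within distance $r=2|I|$ of some $x_j$, and \eqref{near} applies. This proves the claim. Since $\phi(I)\le|I|^{1-\gm}\sup_Iw$, we get $\av{f}_I\phi(I)\le C$, and (b) follows from \eqref{dual}.

Now take $f=\eps^{-1}\sum_{j\le N}\1_{(x_j,x_j+\eps)}$ with $0<\eps<1$. Then $Mf\ge1$ on $(x_j,x_j+1)$ for $j\le N$. Using the interval $[0,x_N+1)$, we get
\[
\|wMf\|_{p,\lm}^p\ge C^{-1}N^{1-\lm/\gm}.
\]
Treating the intervals of length less than $1$ and at least $1$ separately, we get
\[
\|fw\|_{p,\lm}^p\le\eps^{-p}+C\eps^{\rho p+1-p}N^{1-\lm/\gm}.
\]
Here $\lm<\gm$ and $\rho p+1-p>0$. Letting $N\to\infty$ and then $\eps\to0$ disproves (a).
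\end{proof}

\section{Appendix--An estimate for $A_s$ weights}

The following lemma was used only to improve \eqref{free} to \eqref{mixed}. Its proof combines Stein's $L\log L$ inequality \cite{St} with an estimate of the kind used in \cite{HP}.

\begin{lem}\label{lemAs}
Let $[\sg]_{A_s}\le A$ for some $s\ge1$, and let $\dl=1/A$. Then every cube satisfies
$\av{\sg}_Q^{1-\dl}\le\exp(2^{n+2})\av{\sg^{1-\dl}}_Q$.
\end{lem}

\begin{proof}
Normalize $\av{\sg}_Q=1$, and let $M_Q$ be the maximal operator over the dyadic subcubes of $Q$. For $t>1$, the maximal subcubes on which $\sg$ has average greater than $t$ have average at most $2^nt$. They cover $Q\cap\{\sg>t\}$ up to a null set, so
\[
\sg(Q\cap\{\sg>t\})\le2^nt\,|\{M_Q\sg>t\}|.
\]
The $A_s$ condition and Jensen's inequality give $\av{\sg}_R\le A\av{\sg^{1/2}}_R^2$ for every cube $R$. Integrating the last display against $dt/t$ and using \eqref{doob}, we get
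\[
\av{\sg\log\sg}_Q\le2^n\av{M_Q\sg}_Q\le2^nA\av{(M_Q\sg^{1/2})^2}_Q\le2^{n+2}A.
\]
Jensen's inequality for the probability measure $\sg\,dx/|Q|$ on $Q$ now gives
\[
\av{\sg^{1-\dl}}_Q\ge\exp\big(-\dl\av{\sg\log\sg}_Q\big)\ge\exp(-2^{n+2}).\qedhere
\]
\end{proof}

\end{document}
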